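\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Small scales by a G\aa rding inequality]{Small scales in steady channel flows by a G\aa rding inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorems of Guo and Yang on steady Navier-Stokes flows in $(-L,0)\times(-1,1)$ that carry both Prandtl layers of width $\sqrt\e$ at the walls and a layer of width $\e$ at the outlet. One multiplier with an exponential weight gives a G\aa rding inequality that is uniform in the viscosity $\e$. Its lower order term is removed by the Poincar\'e inequality when $L$ is small, and by compactness when the Euler flow is a shear flow. The linear estimate makes no use of the Prandtl equation. As a result, the concavity assumption in the theorem for long channels can be dropped.
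\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=(-L,0)\times(-1,1)$. We consider the steady Navier-Stokes system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
u^\e u^\e_X+v^\e u^\e_Y+p^\e_X&=\e\Delta u^\e,\\
u^\e v^\e_X+v^\e v^\e_Y+p^\e_Y&=\e\Delta v^\e,\\
u^\e_X+v^\e_Y&=0
\end{aligned}
\right.
\end{equation}
in $\Omega$, with $u^\e=v^\e=0$ on the walls $\{Y=\pm1\}$. The fluid enters at the inlet $\{X=-L\}$ and leaves at the outlet $\{X=0\}$.

For small $\e$ one expects solutions close to a steady Euler flow $(u_e^0,v_e^0)$ tangent to the walls. Such a flow slips along the walls, and Prandtl's theory corrects it by a layer $u_p^0$ that depends on $X$ and $(1\mp Y)/\sqrt\e$.

Guo and Nguyen \cite{GN17} justified this description over a moving plate, and Iyer \cite{Iyer19} extended their result to non-shear Euler flows. For a wall at rest it was proved by Guo and Iyer \cite{GI23} when $L$ is small. Gao and Zhang \cite{GZ23,GZ21} treated non-shear flows for small $L$, and shear flows with a concave Prandtl profile for all $L$. Iyer and Masmoudi \cite{IM20} treated the semi-infinite plate near the Blasius solution. We refer to \cite{GVM19,CWZ21} for periodic domains and to \cite{GLMZ26} for pipes. A boundary through which fluid leaves carries a thinner layer, of width $\e$; see Temam and Wang \cite{TW02} and the recent work \cite{MW26}.

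Guo and Yang \cite{GY24} showed that the two kinds of layer can occur in one flow. Their solutions have the form
\begin{equation}\label{expansion}
(u^\e,v^\e)=(u_e^0,v_e^0)+(u_p,v_p)+(u_r,v_r)+\e^{13/2}(\phi_Y,-\phi_X).
\end{equation}
Here $(u_p,v_p)$ is the classical Prandtl-Euler corrector, $\phi$ is a remainder, and $(u_r,v_r)$ is an outflow profile with leading part $(0,h(Y)e^{a(Y)X/\e})$, where
\[
h\in C_c^\infty(-1,1),\qquad a(Y):=u_e^0(0,Y).
\]
Our purpose is to give a simpler proof of their two theorems.

Throughout, the Euler flow is smooth on $\overline\Omega$ and satisfies
\begin{equation}\label{Euler}
u_e^0\ge c_0>0,\qquad |v_e^0|<u_e^0\qquad\text{on }\overline\Omega.
\end{equation}
The second condition follows from the assumption $\|v_e^0/(1-Y^2)\|_\infty\ll1$ of \cite{GY24}. As in that paper, the corrector $(u_p,v_p)$ is taken from the existing theory and is part of the data. Section \ref{sec_p} lists its properties and defines a constant $M$, which depends only on bounds for the leading profiles $u_e^0$ and $u_p^0$. Outflow profiles are defined and constructed in Section \ref{sec_r}. The norm of $\cX$, given in \eqref{X}, is the one used in \cite{GY24}.

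The first theorem concerns short channels.

\begin{theorem}\label{Thm1}
Assume \eqref{Euler}, and let $(u_p,v_p)$ be a Prandtl-Euler corrector. There are $L_0,\delta_0>0$, depending only on $M$, with the following property. Let $L\le L_0$, let $h\in C_c^\infty(-1,1)$ satisfy $\|h\|_\infty\le\delta_0$, and let $(u_r,v_r)$ be any outflow profile for $h$. Then for all sufficiently small $\e>0$, the system \eqref{NS} has a solution of the form \eqref{expansion} with $\phi\in\cX$ and
\[
\|\phi\|_{\cX}\le1.
\]
Its boundary values are those of the approximate profile:
\begin{align*}
&(u^\e,v^\e)|_{Y=\pm1}=0,\qquad (u^\e,v^\e)|_{X=-L}=(u_e^0+u_p,\,v_e^0+v_p)|_{X=-L},\\
&(u^\e,v^\e)|_{X=0}=\big(u_e^0+u_p-\e(h/a)'+O(\e^{3/2}),\ v_e^0+v_p+h+O(\e^{1/2})\big)|_{X=0}.
\end{align*}
\end{theorem}

For shear flows the length is arbitrary.

\begin{theorem}\label{Thm2}
Let the Euler flow be a smooth shear flow $(u_e^0(Y),0)$ with $u_e^0\ge c_0>0$. Let $L>0$, and let $(u_p,v_p)$ be a Prandtl-Euler corrector on $\Omega$. There is $\delta_0>0$, depending only on $M$ and $L$, such that the conclusion of Theorem \ref{Thm1} holds for every $h\in C_c^\infty(-1,1)$ with $\|h\|_\infty\le\delta_0$ and every outflow profile for $h$.
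\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{GY24}, except that the second is proved there under the additional hypothesis $u^0_{pYY}\le0$. To our knowledge, the removal of this hypothesis is new even for $h=0$. The threshold for $\e$ depends on $L$, $h$ and the profiles. In Theorem \ref{Thm2} we obtain it by compactness, so it is not explicit.
\end{remark}

\begin{remark}
The term $-\e(h/a)'$ is printed as $\e h/u_e^0$ in \cite{GY24}. This is a misprint: the profile defined there has the trace stated above, and conservation of flux forces $u_r|_{X=0}$ to have mean zero.
\end{remark}

We now describe the proof. A velocity field $(\psi_Y,-\psi_X)$ solves \eqref{NS} with some pressure if and only if
\[
N(\psi):=B(\psi,\psi)-\e\Delta^2\psi=0,\qquad B(\phi,\psi):=\phi_Y\Delta\psi_X-\phi_X\Delta\psi_Y.
\]
Put
\[
(U,V):=(u_e^0+u_p,v_e^0+v_p),\qquad (u_s,v_s):=(U+u_r,V+v_r).
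\]
Let $\phi_p,\phi_a,\phi_r,\phi_s$ be the stream functions of $(u_p,v_p)$, $(U,V)$, $(u_r,v_r)$, $(u_s,v_s)$. For a vector field $b$, write $T_b\phi:=b\cdot\nabla\Delta\phi-\Delta b\cdot\nabla\phi$. Then \eqref{expansion} is a solution exactly when
\begin{equation}\label{remainder}
\cL\phi:=T_{(u_s,v_s)}\phi-\e\Delta^2\phi=-\e^{-13/2}N(\phi_s)-\e^{13/2}B(\phi,\phi).
\end{equation}
We solve this equation in $\cX:=H^3(\Omega)\cap H_0^2(\Omega)$. In terms of the quotient $q:=\phi/U$, the norm is
\begin{equation}\label{X}
\|\phi\|_{\cX}:=\|\nabla\phi\|_2+\sqrt\e\|\nabla^2\phi\|_2+\sqrt\e\|\sqrt U\nabla^2q\|_2+\e^3\|\nabla^3\phi\|_2.
\end{equation}

The difficulty is to invert $\cL$ uniformly in $\e$. Following \cite{GZ23}, the proof in \cite{GY24} does this by three term-by-term estimates: one with the multiplier $q$, one with $Xq$ for short channels, and one with $Xq$ for long channels. In the last of these, terms of order one have to cancel through the Prandtl equation, and concavity gives a sign to what is left.

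We use the multiplier $e^{-KX}q$ instead. For large $K$ it absorbs these terms whatever their sign, so they only need to be bounded. The outflow profile enters through a pointwise bound on $(u_r,v_r)$, and its singular derivatives never appear in this estimate. The result is the G\aa rding inequality
\[
\|\nabla q\|_2+\sqrt\e\|\sqrt U\nabla^2q\|_2\lesssim\|\cL\phi\|_2+\|q\|_2.
\]
For small $L$, the Poincar\'e inequality removes the last term. For general $L$, that term is compact and does not see the boundary layers as $\e\to0$. It is then enough to know uniqueness for the linearized Euler equation, which is elementary for a shear flow.

Several ingredients are borrowed. Quotient estimates go back to \cite{GN17,GI23}. The quotient of the stream function, the positive quadratic form produced by a decreasing weight, and the sign of the viscous wall term are in \cite{GZ23,GZ21}, where the weight is linear; see also \cite{Iyer19,IM20}. Lemma \ref{lem_Hardy} is the Hardy-type inequality of \cite{GI23,GZ23}. Hardy's inequality is applied across an outflow layer in \cite{TW02,GY24}. The multiplier in Lemma \ref{lem_inlet} is a local version of those in \cite{GN17,GZ21}. Removing a compact term by means of uniqueness is a classical device of elliptic theory, and Chen, Wu and Zhang \cite{CWZ21} combined energy estimates with compactness for the periodic problem.

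Apart from textbook facts and the corrector $(u_p,v_p)$, the only result we quote is the following one, which is also used in \cite{GY24}. Since $\Omega$ is a convex polygon, \cite[Theorem 2]{BR80} shows that
\begin{equation}\label{BR}
\Delta^2:H^3(\Omega)\cap H_0^2(\Omega)\to H^{-1}(\Omega)\quad\text{is an isomorphism.}
\end{equation}

Section \ref{sec_app} deals with the profiles, Section \ref{sec_est} contains the linear estimates, and Section \ref{sec_proof} completes the proofs. We write $\rho:=1-|Y|$ for the distance to the walls and $\nu$ for the outer normal. The letter $C$ denotes constants that depend only on $M$. The constants in $\lesssim$ and $O(\cdot)$ may depend on all the data, but not on $\e$ or $\phi$. We always take $\e$ small in terms of the data.

\section{The approximate profiles}\label{sec_app}

\subsection{Properties of $\phi_p$}\label{sec_p}

The classical corrector is a finite sum
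\[
u_p=u_p^0+\sum_{i=1}^{15}\e^{i/2}(u_e^i+u_p^i),\qquad
v_p=\sum_{i=1}^{15}\e^{i/2}(v_e^i+v_p^{i-1})+\e^8v_p^{15}
\]
of smooth Euler terms and rapidly decaying Prandtl terms, suitably cut off. See \cite{OS99,GI21,GI23,GZ23} for its construction and \cite[Section 2.1]{GY24} for a summary in the channel. To state what we need from it, call a function a \emph{wall layer} if it has the form
\[
g^-\big(X,(1+Y)/\sqrt\e\big)+g^+\big(X,(1-Y)/\sqrt\e\big),
\]
with $(1+y)^k\nabla^mg^\pm(X,y)$ bounded uniformly in $\e$ for all $k,m$. By a \emph{Prandtl-Euler corrector} we mean any family $(u_p,v_p)$ that shares the following three properties of the classical one.
\begin{enumerate}
\item[(P1)] $(U,V)$ is divergence free and vanishes on the walls, and $\|N(\phi_a)\|_2\lesssim\e^7$.
\item[(P2)] $(u_p,v_p)=(u_p^0,0)+\sqrt\e(g_1,g_2)$. Here $u_p^0$ is a wall layer whose profiles $u_p^{0,\pm}$ do not depend on $\e$, and each $g_i$ is the sum of a wall layer and a function bounded in every $C^m(\overline\Omega)$ uniformly in $\e$.
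\item[(P3)] The Prandtl velocities $\bar u^\pm(X,y):=u_e^0(X,\pm1)+u_p^{0,\pm}(X,y)$ vanish at $y=0$ and satisfy $\bar u^\pm\ge m_0\min\{1,y\}$ for some $m_0>0$.
\end{enumerate}
Property (P3) says that the layer does not separate: $\bar u^\pm>0$ for $y>0$, and $\bar u^\pm_y>0$ at $y=0$. It is part of Oleinik's existence theorem \cite{OS99}.

By (P2), for every fixed $\rho_0>0$ and every $m$,
\begin{equation}\label{interior}
(U,V)=(u_e^0,v_e^0)+O(\sqrt\e)\quad\text{in }C^m(\overline\Omega\cap\{\rho\ge\rho_0\}).
\end{equation}

\begin{lemma}\label{lem_U}
There is $M\ge\max\{1,1/c_0\}$ such that, for small $\e$,
\begin{gather}
|\partial_X^i\partial_Y^jU|\le M(\rho+\sqrt\e)^{-j}\quad(i+j\le3),\qquad |V|\le M\rho,\qquad|\nabla V|\le M,\label{upper}\\
U\ge M^{-1}\min\{1,\rho/\sqrt\e\},\qquad |V|\le U.\label{lower}
\end{gather}
It depends only on $c_0$, $m_0$, and upper bounds for $|\nabla^ju_e^0|$ and $(1+y)^3|\nabla^ju_p^{0,\pm}|$ with $j\le3$. In particular, it does not grow when the channel is shortened.
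\end{lemma}

\begin{proof}
For $y=(1\pm Y)/\sqrt\e$ we have $\e^{-j/2}(1+y)^{-j}\le(\rho+\sqrt\e)^{-j}$. With (P2), this gives the upper bounds for $U$; the term $\sqrt\e g_1$ changes the constant only by $O(\sqrt\e)$. The bounds for $V$ in \eqref{upper} follow by integrating $V_Y=-U_X$ from the nearest wall.

On $\{\pm Y\ge0\}$, the function $U-\bar u^\pm(X,\rho/\sqrt\e)$ vanishes at the wall and has a bounded $Y$ derivative, so it is $O(\rho)$. By (P3), there is therefore a fixed $\rho_0>0$ such that
\[
U\ge\tfrac12m_0\min\{1,\rho/\sqrt\e\}\ge|V|\quad\text{for }\rho\le\rho_0.
\]
For $\rho\ge\rho_0$, \eqref{Euler} and \eqref{interior} give $U\ge c_0/2$ and $|V|\le U$.
\end{proof}

\subsection{Construction of $\phi_r$}\label{sec_r}

Let $x=X/\e$. Denote by $\cS$ the space of $\e$-dependent smooth functions $\Phi(x,Y)$ on $[-L/\e,0]\times[-1,1]$ that vanish for $Y\notin\supp h$ and satisfy
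\[
|\nabla^m\Phi|\lesssim e^{cx}\quad\text{for each }m\ge0\text{ and each }0<c<c_0,
\]
with constants that may depend on $m$ and $c$. An example is $\Phi_0:=-(h/a)e^{ax}$. An \emph{outflow profile} for $h$ is a field $(u_r,v_r)=(\phi_{rY},-\phi_{rX})$, where $\phi_r=\e\Phi(X/\e,Y)$ vanishes near the inlet and
\begin{equation}\label{def_r}
\Phi-\Phi_0\in\sqrt\e\,\cS,\qquad\|N(\phi_a+\phi_r)\|_2\lesssim\e^7.
\end{equation}
These are the properties that the expansion in \cite[Section 2.2]{GY24} is designed to have. They can be reached by iteration, without collecting powers of $\e$.

\begin{lemma}
Every $h\in C_c^\infty(-1,1)$ has an outflow profile.
\end{lemma}

\begin{proof}
Let $\Delta_\e=\partial_x^2+\e^2\partial_Y^2$ and $A=a\partial_x^3-\partial_x^4$. For $\phi_r=\e\Phi$ with $\Phi\in\cS$,
\begin{align*}
\e^2\big(N(\phi_a+\phi_r)-N(\phi_a)\big)
&=(U+\e\Phi_Y)\Delta_\e\Phi_x+\e(V-\Phi_x)\Delta_\e\Phi_Y\\
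&\quad-\e^2(\Delta U)\Phi_x-\e^3(\Delta V)\Phi_Y-\Delta_\e^2\Phi\\
&=:A\Phi+\sqrt\e P(\Phi).
\end{align*}
By \eqref{interior}, the function $U(\e x,Y)-a(Y)$ and all its derivatives in $(x,Y)$ are $O(\sqrt\e+\e|x|)$ for $Y\in\supp h$. So $P$ is a sum of linear and quadratic differential expressions whose coefficients, with all their derivatives, are $O(1+|x|)$ there. Hence $P$ maps $\cS$ to $\cS$, and $P(\Phi)-P(\Psi)\in\e^t\cS$ whenever $\Phi,\Psi\in\cS$ and $\Phi-\Psi\in\e^t\cS$.

The operator $A$ has a linear right inverse on $\cS$. Indeed, for $g\in\cS$ the function
\[
G(x,Y)=\int_x^0e^{a(Y)(x-s)}g(s,Y)\,ds
\]
solves $aG-G_x=g$. It lies in $\cS$, by this equation and the bound
\[
\int_x^0(s-x)^ke^{c_0(x-s)}e^{cs}\,ds\lesssim e^{cx}\qquad(k\ge0,\ c<c_0).
\]
Integrating $G$ three times from $x=-L/\e$ defines $A^{-1}g\in\cS$.

Now set $\Phi_{k+1}=\Phi_0-\sqrt\e A^{-1}P(\Phi_k)$. By induction, $\Phi_k-\Phi_{k-1}\in\e^{k/2}\cS$. Since $A\Phi_0=0$,
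\[
A\Phi_{17}+\sqrt\e P(\Phi_{17})=\sqrt\e\big(P(\Phi_{17})-P(\Phi_{16})\big)\in\e^9\cS.
\]
Take $\Phi=\chi(\e x)\Phi_{17}$, where $\chi$ is smooth, equal to $0$ near $-L$ and equal to $1$ near $0$. The exponential decay gives $\Phi-\Phi_{17}\in\e^9\cS$, and \eqref{def_r} follows from (P1).
\end{proof}

Since $(u_r,v_r)=(\e\Phi_Y,-\Phi_x)$, every outflow profile satisfies
\begin{gather}
(u_r,v_r)|_{X=0}=\big(-\e(h/a)'+O(\e^{3/2}),\ h+O(\sqrt\e)\big),\label{r0}\\
|(u_r,v_r)|+\e|\nabla(u_r,v_r)|\lesssim e^{c_0X/(2\e)},\label{r1}\\
|X|\,|(u_r,v_r)|\le\eta\e,\qquad\text{where }\eta=\|h\|_\infty/c_0+O(\sqrt\e).\label{r2}
\end{gather}

\section{Estimates for the remainder}\label{sec_est}

In this section $\phi\in\cX$ solves $\cL\phi=f$ with $f\in L^2(\Omega)$, and $(\cdot,\cdot)$ is the pairing of $H^{-1}$ with $H^1_0$. For $\zeta\in H^2\cap H_0^1$ and a smooth divergence free field $b$, we use three weak forms:
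\begin{align}
(\Delta^2\phi,\zeta)&=\int\nabla^2\phi:\nabla^2\zeta-\int_{\partial\Omega}\phi_{\nu\nu}\zeta_\nu,\label{weak0}\\
(T_b\phi,\zeta)&=-\int F_b\cdot\nabla\zeta,\qquad F_b:=(b\cdot\nabla)\nabla\phi-\phi_X\nabla b_1-\phi_Y\nabla b_2,\label{weak1}\\
(T_b\phi,\zeta)&=\int2(b_1\phi_Y+b_2\phi_X)\zeta_{XY}+(b_1\phi_X-b_2\phi_Y)(\zeta_{XX}-\zeta_{YY}).\label{weak2}
\end{align}
Each is checked by moving the derivatives off $\zeta$ and using that $\zeta$ and $\nabla\phi$ vanish on $\partial\Omega$. The last is the linearization of the familiar expression $\partial_{XY}(u^2-v^2)+(\partial_{YY}-\partial_{XX})(uv)$ for the transport of vorticity, often called Basdevant's formula.

For fixed $\e$, the function $U/(1+Y)$ is smooth and positive near $Y=-1$, and
\[
\frac{\phi}{1+Y}=\int_0^1\phi_Y\big(X,-1+t(1+Y)\big)\,dt.
\]
The other wall is similar. Thus $\phi\mapsto q$ is bounded from $H^3\cap H_0^2$ to $H^2\cap H_0^1$, and $\phi_{YY}=2U_Yq_Y$ on the walls. At the inlet and the outlet, $\nabla q=0$. We set
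\[
E^2:=\|\nabla q\|_2^2+\e\|\sqrt U\nabla^2q\|_2^2,\qquad Q:=|\nabla q|+|q|/\rho.
\]
Hardy's inequality in $Y$ gives, for almost every $X$,
\begin{equation}\label{Q}
\int_{-1}^1Q^2\,dY\le C\int_{-1}^1|\nabla q|^2\,dY.
\end{equation}
By \eqref{upper}, $|\nabla\phi|\le CQ$ and $\sqrt\e|\nabla^2\phi|\le\sqrt\e\,U|\nabla^2q|+CQ$. Therefore
\begin{equation}\label{phiE}
\|q\|_2+\|\nabla\phi\|_2+\sqrt\e\|\nabla^2\phi\|_2\le CE.
\end{equation}

The next inequality makes up for the vanishing of $U$ at the walls.

\begin{lemma}\label{lem_Hardy}
For $K\ge1$, $G\in H^1(-1,1)$ and each $X$,
\[
K^{1/3}\int_{-1}^1G^2\,dY\le C\int_{-1}^1\big(KU^2G^2+\e UG_Y^2\big)\,dY.
\]
\end{lemma}

\begin{proof}
Let $\sigma=K^{-1/3}$ and $\delta=\sigma\sqrt\e$. Integrating the derivative of $\rho(1-\rho/\delta)G^2$ over each component of $\{\rho<\delta\}$, we find
\[
\int_{\rho<\delta}G^2\le2\int_{\rho<\delta}|G|\Big(\frac\rho\delta|G|+\rho|G_Y|\Big).
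\]
On this set, \eqref{lower} gives $\rho/\delta\le MU/\sigma$ and $\rho^2\le M\sigma\e U$. Off this set, $1\le MU/\sigma$. By the Cauchy-Schwarz inequality, $\int G^2\le C\int(\sigma^{-2}U^2G^2+\sigma\e UG_Y^2)$. Now divide by $\sigma$.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{lem_Garding}
There are $\delta_0,C_1>0$, depending only on $M$ and $\max\{1,L\}$, such that for $\|h\|_\infty\le\delta_0$ and small $\e$,
\begin{equation}\label{Garding}
E\le C_1\big(\|f\|_2+\|q\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=e^{-KX}\ge1$, where $K\ge1$ will be chosen in terms of $M$. We write $C_K$ for constants that depend only on $M$, $K$ and $\max\{1,L\}$. Pairing the equation with $-wq$ gives
\begin{equation}\label{tested}
-(T_{(U,V)}\phi,wq)+\e(\Delta^2\phi,wq)-(T_{(u_r,v_r)}\phi,wq)=-(f,wq).
\end{equation}

\textbf{Step 1:} Transport.

Let $D=U\partial_X+V\partial_Y$. When $\phi=Uq$ is inserted in \eqref{weak1}, the two terms $\pm Uq_X\nabla U$ cancel, and
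\[
F_{(U,V)}=UD\nabla q+(DU)\nabla q+(V\nabla U-U\nabla V)q_Y+(D\nabla U-U_X\nabla U-U_Y\nabla V)q.
\]
By \eqref{upper}, the coefficients of $\nabla q$ and $q_Y$ are bounded by $C$, and that of $q$ by $C/\rho$. Hence
\[
|F_{(U,V)}-UD\nabla q|\le CQ.
\]
In the main term we integrate $D$ by parts. No boundary terms arise, since $U=0$ on the walls and $q=|\nabla q|=0$ on the two ends:
\begin{align*}
\int UD\nabla q\cdot\nabla(wq)&=\int wU\Big(\frac12D|\nabla q|^2-Kq\,Dq_X\Big)\\
&=-\frac12\int D(wU)|\nabla q|^2+K\int wUq_XDq+K\int D(wU)\,qq_X.
\end{align*}
Here $D(wU)=-KwU^2+wDU$ with $|DU|\le C$. Also, because $|V|\le U$,
\[
Uq_XDq=\big(Uq_X+\tfrac12Vq_Y\big)^2-\tfrac14V^2q_Y^2\ge-\tfrac14U^2|\nabla q|^2.
\]
Since $w$ depends only on $X$, \eqref{Q} gives $\int wQ^2\le C\int w|\nabla q|^2$, and we obtain
\begin{equation}\label{step1}
-(T_{(U,V)}\phi,wq)\ge\frac K4\int wU^2|\nabla q|^2-C\int w|\nabla q|^2-C_KE\|q\|_2.
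\end{equation}

\textbf{Step 2:} Viscosity.

We use \eqref{weak0} with $\zeta=wq$. As $\|\nabla^2(wq)-w\nabla^2q\|_2\le C_KE$, the bound \eqref{phiE} shows that replacing $\nabla^2(wq)$ by $w\nabla^2q$ changes $\e(\Delta^2\phi,wq)$ by at most $C_K\sqrt\e E^2$. The boundary integrand $\phi_{\nu\nu}(wq)_\nu$ is zero on the two ends and equals $2wU_\nu q_Y^2$ on the walls. Moreover,
\[
\nabla^2\phi:\nabla^2q=U|\nabla^2q|^2+\nabla U\cdot\nabla|\nabla q|^2+q\nabla^2U:\nabla^2q.
\]
One integration by parts in each of the last two terms gives
\begin{align*}
\int w\nabla^2\phi:\nabla^2q-\int_{\partial\Omega}\phi_{\nu\nu}(wq)_\nu
&=\int wU|\nabla^2q|^2-\int_{Y=\pm1}wU_\nu q_Y^2\\
&\quad-\int\Big(\dv(w\nabla U)|\nabla q|^2+\dv(wq\nabla^2U)\cdot\nabla q\Big).
\end{align*}
On the walls $U_\nu\le0$. By \eqref{upper}, the last integrand is at most $C\e^{-1}wQ^2$ in absolute value once $K\e\le1$. Thus
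\begin{equation}\label{step2}
\e(\Delta^2\phi,wq)\ge\e\int wU|\nabla^2q|^2-C\int w|\nabla q|^2-C_K\sqrt\e E^2.
\end{equation}

\textbf{Step 3:} The outflow layer.

Since $\nabla\phi=0$ at the outlet, \eqref{r2}, Hardy's inequality in $X$ and \eqref{phiE} give
\[
\big\||(u_r,v_r)|\,\nabla\phi\big\|_2\le\eta\e\|\nabla\phi/X\|_2\le2\eta\e\|\nabla\phi_X\|_2\le C\eta\sqrt\e E.
\]
For small $\e$ we have $U\ge1/M$ on the strip $\{Y\in\supp h\}$, which contains the support of $(u_r,v_r)$. So the $L^2$ norm of $\nabla^2(wq)$ on this strip is at most $C_K\e^{-1/2}E$. By \eqref{weak2},
\begin{equation}\label{step3}
|(T_{(u_r,v_r)}\phi,wq)|\le C_K\eta E^2.
\end{equation}

\textbf{Step 4:} Choice of $K$.

Inserting \eqref{step1}--\eqref{step3} in \eqref{tested} and using $\|q\|_2\le CE$, we get
\[
\int w\Big(\frac K4U^2|\nabla q|^2+\e U|\nabla^2q|^2-C|\nabla q|^2\Big)\le C_KE\big(\|f\|_2+\|q\|_2+(\eta+\sqrt\e)E\big).
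\]
The constant $C$ on the left does not depend on $K$. By Lemma \ref{lem_Hardy} with $G=q_X$ and $G=q_Y$, we can fix $K=K(M)$ so large that the left side is at least $\frac12E^2$. We then take $\delta_0$ and $\e$ so small that $C_K(\eta+\sqrt\e)\le\frac14$. This proves \eqref{Garding}.
\end{proof}

The remaining two lemmas are needed only for long channels. Let $\Gamma$ be the union of the walls and the outlet. The first lemma shows that the viscous stress $\e\phi_{XX}$ at the inlet disappears in the limit.

\begin{lemma}\label{lem_inlet}
Suppose that $v_e^0=0$, $E\le1$ and $\|f\|_2\le1$. For each $\chi\in C^\infty(\overline\Omega)$ that vanishes near $\Gamma$,
\[
\e\int_{X=-L}\chi^2\phi_{XX}^2\lesssim1.
\]
\end{lemma}

\begin{proof}
We pair the equation with $-\zeta$, where $\zeta=\chi^2\phi_X$. On $\supp\chi$, \eqref{interior} and \eqref{r1} give $u_s\ge c_0/2$, $|v_s|\lesssim\sqrt\e$ and $|u_s|+|\nabla(u_s,v_s)|\lesssim1$. By \eqref{phiE}, $F_{(u_s,v_s)}-u_s\nabla\phi_X$ is then bounded in $L^2(\supp\chi)$. Hence \eqref{weak1} gives
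\[
-(T_{(u_s,v_s)}\phi,\zeta)\ge\frac{c_0}2\|\chi\nabla\phi_X\|_2^2-O(1)\big(\|\chi\nabla\phi_X\|_2+1\big)\ge-O(1).
\]
At the inlet, $\zeta_\nu=-\chi^2\phi_{XX}$ and $|\nabla^2\phi|=|\phi_{XX}|$. So \eqref{weak0} and \eqref{phiE} give
\begin{align*}
\e(\Delta^2\phi,\zeta)&=\frac\e2\int\chi^2\partial_X|\nabla^2\phi|^2+\e\int_{X=-L}\chi^2\phi_{XX}^2+O(1)\\
&=\frac\e2\int_{X=-L}\chi^2\phi_{XX}^2+O(1).
\end{align*}
The two left sides add up to $-(f,\zeta)=O(1)$.
\end{proof}

The second lemma is uniqueness for the Euler equation linearized at a shear flow. The test functions have a free normal derivative at the inlet, which encodes the inflow condition.

\begin{lemma}\label{lem_unique}
Let $a=a(Y)$ be smooth and positive on $[-1,1]$, and write $\langle g,\xi\rangle=\int a^2\nabla g\cdot\nabla\xi$. Suppose that $g\in H_0^1(\Omega)$ satisfies $\langle g,\zeta_X\rangle=0$ for every $\zeta\in C^\infty(\overline\Omega)$ that vanishes on the inlet and near $\Gamma$. Then $g=0$.
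\end{lemma}

\begin{proof}
Let a bar denote the average over $X\in(-L,0)$. We first note that
\begin{equation}\label{orth}
\langle g,\xi\rangle=0\quad\text{for all }\xi\in H^1(\Omega)\text{ with }\xi|_\Gamma=0\text{ and }\bar\xi=0.
\end{equation}
Indeed, approximate $\xi$ in $H^1$ by smooth functions $\xi_n$ that vanish near $\Gamma$, and fix $\theta\in C_c^\infty(-L,0)$ with $\bar\theta=1$. Then $\xi_n-\theta\bar\xi_n\to\xi$ in $H^1$, and the primitive of $\xi_n-\theta\bar\xi_n$ from $X=0$ is an admissible $\zeta$.

Let $g^*(X,Y)=g(-L-X,Y)$. Reflection preserves $\langle\cdot,\cdot\rangle$, so \eqref{orth} gives
\[
\langle g-g^*,g-g^*\rangle=2\langle g,g-g^*\rangle=0.
\]
Hence $g=g^*$, and in particular $\overline{Xg_Y}=-\frac L2\bar g_Y$. Next take $\xi=g+\frac{2X}L\bar g$ in \eqref{orth}. Since $\overline{g_X}=0$,
\[
0=\int a^2\big(g_X^2+g_Y^2-\bar g_Y^2\big)=\int a^2\big(g_X^2+(g_Y-\bar g_Y)^2\big).
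\]
Thus $g_X=0$, and so $g=0$.
\end{proof}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{sec_proof}

Let $\delta_0$ be as in Lemma \ref{lem_Garding}. For $L\le1$, both $\delta_0$ and $C_1$ depend only on $M$. With this value of $C_1$, put $L_0=\min\{1,1/(2C_1)\}$.

\begin{proposition}\label{prop}
In the setting of either theorem, and for small $\e$, the equation $\cL\phi=f$ has a unique solution $\phi\in\cX$ for each $f\in L^2(\Omega)$, and
\[
\|\phi\|_{\cX}\lesssim\|f\|_2.
\]
\end{proposition}

\begin{proof}
We first show that every solution satisfies
\begin{equation}\label{apriori}
E\lesssim\|f\|_2.
\end{equation}

\textbf{Step 1:} Short channels.

Since $\|q\|_2\le L\|q_X\|_2\le LE$, the bound \eqref{apriori} follows from \eqref{Garding} when $L\le L_0$.

\textbf{Step 2:} Shear flows.

Now $(u_e^0,v_e^0)=(a,0)$. If \eqref{apriori} fails, there are $\e_n\to0$ and solutions $\phi_n=U_nq_n$ with $E_n=1$ and $\|f_n\|_2\to0$. Along a subsequence, $q_n\to g$ weakly in $H_0^1$ and strongly in $L^2$. By \eqref{Garding}, $g\ne0$. Since $U_n\to a$ boundedly and pointwise in $\Omega$, \eqref{phiE} shows that $\phi_n\rightharpoonup\psi:=ag$ in $H_0^1$.

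Let $\zeta$ be as in Lemma \ref{lem_unique}. By \eqref{weak0}, \eqref{phiE}, and Lemma \ref{lem_inlet} with $\chi=1$ on $\supp\zeta$,
\[
\e_n(\Delta^2\phi_n,\zeta)=O(\sqrt{\e_n}).
\]
Also $(u_s,v_s)\to(a,0)$ uniformly on $\supp\zeta$. Passing to the limit in the equation by means of \eqref{weak2}, we find
\[
0=\int a\big(\psi_X\zeta_{XX}+2\psi_Y\zeta_{XY}-\psi_X\zeta_{YY}\big)=\int a^2\nabla g\cdot\nabla\zeta_X.
\]
The second equality uses $\int(a\psi)_X\zeta_{YY}=\int(a\psi)_Y\zeta_{XY}$ and $2a\psi_Y-(a\psi)_Y=a^2g_Y$. Lemma \ref{lem_unique} now gives $g=0$, a contradiction.

\textbf{Step 3:} Third derivatives and existence.

By \eqref{upper} and \eqref{r1}, $(u_s,v_s)=O(1)$ and $\nabla(u_s,v_s)=O(\e^{-1})$. Hence $\|F_{(u_s,v_s)}\|_2\lesssim\e^{-1}E$ by \eqref{phiE}. Since $\e\Delta^2\phi=\dv F_{(u_s,v_s)}-f$, \eqref{BR} and \eqref{apriori} give $\|\phi\|_{H^3}\lesssim\e^{-2}\|f\|_2$. Together with \eqref{phiE} and \eqref{apriori}, this proves the estimate.

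For fixed $\e$, the operator $T_{(u_s,v_s)}$ is bounded from $\cX$ to $L^2$, and hence compact from $\cX$ to $H^{-1}$. By \eqref{BR}, $\cL:\cX\to H^{-1}$ is Fredholm of index zero. The estimate shows that it is injective, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Equation \eqref{remainder} says that $\phi$ is a fixed point of
\[
S(\phi):=-\cL^{-1}\big(\e^{-13/2}N(\phi_s)+\e^{13/2}B(\phi,\phi)\big).
\]
The embedding $H^2\subset L^\infty$ gives
\[
\|B(\phi,\psi)\|_2\lesssim\|\phi\|_{H^3}\|\psi\|_{H^3}\lesssim\e^{-6}\|\phi\|_{\cX}\|\psi\|_{\cX},
\]
and $\|N(\phi_s)\|_2\lesssim\e^7$ by \eqref{def_r}. For $\phi$ and $\psi$ in the closed unit ball of $\cX$, Proposition \ref{prop} therefore gives
\[
\|S(\phi)\|_{\cX}\lesssim\sqrt\e,\qquad\|S(\phi)-S(\psi)\|_{\cX}\lesssim\sqrt\e\,\|\phi-\psi\|_{\cX}.
\]
So for small $\e$, the map $S$ is a contraction of this ball. Its fixed point gives a solution \eqref{expansion} of \eqref{NS} with $\|\phi\|_{\cX}\le1$. Finally, $\nabla\phi=0$ on $\partial\Omega$, and $(u_r,v_r)$ vanishes on the walls and at the inlet. The stated boundary values follow from (P1) and \eqref{r0}.
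\end{proof}

\end{document}
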